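\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,mathtools}
\usepackage[colorlinks,citecolor=green,linkcolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Remark}[Th]{Remark}

\newcommand{\X}{\mathrm{X}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\Z}{\mathrm{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dd}{\operatorname{d}}
\newcommand{\LIP}{\operatorname{LIP}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\En}{\mathrm{E}}

\title[Sharp characterization via Lipschitz post-compositions]{Sharp characterization of Sobolev and BV maps via Lipschitz post-compositions}
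\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Metric spaces, Sobolev maps, bounded variation, normal currents, summing norms}
\subjclass[2020]{46E36, 53C23, 49Q15}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
A map $u$ from a metric measure space $\X$ to a metric space $\Y$ is weakly Sobolev if $h\circ u$ is a Sobolev function for every Lipschitz $h:\Y\to\R$. For each $p\in[1,\infty)$, we give a necessary and sufficient condition on $\X$ for all weakly Sobolev maps on $\X$ to be Sobolev, and we identify the optimal constant in the corresponding energy inequality for every $\X$. On a domain in $\R^n$ with $p\le2$, this constant is $n^{1/p}$. The condition fails on a compact Ahlfors regular subset of the plane. We also give a necessary and sufficient condition on the target $\Y$. Finally, we show that the analogous characterization of continuous BV maps, which holds for curves, fails in every dimension $n\ge2$, and we determine the moduli of continuity for which it holds.
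\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Whether a map with values in $\R^n$ is Sobolev can be decided one coordinate at a time. For a map $u$ with values in a metric space, L.~Ambrosio \cite{Amb} and Yu.~G.~Reshetnyak \cite{Re} proposed to use all $1$-Lipschitz functions $h$ instead. Their definitions have two parts: each $h\circ u$ must be regular, and the gradients of these functions must have a common majorant. R.~D.~Oleinik and A.~I.~Tyulenev \cite{OT} discovered that the first part implies the second for absolutely continuous, Sobolev and continuous BV curves. Our purpose is to find the exact extent of this phenomenon.

Throughout the paper $p\in[1,\infty)$. A \textit{source} is a separable metric space $\X$ with a locally finite Borel measure $\m$. A \textit{target} is a complete separable metric space $\Y$. We write $S_p(\X)$ for the homogeneous Newtonian Sobolev class, $|Df|$ for the minimal $p$-weak upper gradient of $f\in S_p(\X)$, and $\|\cdot\|_p$ for the norm of $L_p(\m)$. The sets of Lipschitz and $1$-Lipschitz functions on $\Y$ are denoted by $\LIP(\Y)$ and $\LIP_1(\Y)$.

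A Borel map $u:\X\to\Y$ is \textit{weakly Sobolev} if $h\circ u\in S_p(\X)$ for all $h\in\LIP(\Y)$. For such a map, let $|Du|$ be the essential supremum of the family $\{|D(h\circ u)|:h\in\LIP_1(\Y)\}$, and put
$$
\En_p(u):=\bigl\||Du|\bigr\|_p,\qquad \Lambda_p(u):=\sup_{h\in\LIP_1(\Y)}\bigl\||D(h\circ u)|\bigr\|_p .
$$
The map is \textit{Sobolev} if $\En_p(u)<\infty$. The inhomogeneous classes are obtained by also requiring $u\in L_p(\X,\Y)$. Our counterexamples meet this requirement, so the criteria below apply to both versions.

Let $F=(f_1,\dots,f_k)\in S_p(\X)^k$. We put
$$
G_F:=\max_i|Df_i|,\qquad \nu_F:=F_\#(G_F^p\,\m),
$$
and call $F$ \textit{nonsingular} if $\nu_F$ is not singular with respect to the Lebesgue measure $\Leb^k$. The \textit{Sard dimension} $\sd_p\X\in\{0,1,\dots,\infty\}$ is the supremum of those $k$ for which a nonsingular $F\in S_p(\X)^k$ exists, with $\sup\emptyset=0$. No independence of the differentials of the $f_i$ is required.

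The constants will be expressed through the $p$-summing norm $\pi_p(E)$ of the identity of a normed space $E$. Put $\Pi_p(k):=\sup\{\pi_p(E):\dim E=k\}$. Then $\Pi_p(0)=0$ and, for $k\ge1$ (see \S\ref{ss.summing}),
\begin{equation}\label{eq.Pi}
\Pi_p(k)=k^{1/p}\quad\text{if }1\le p\le2,\qquad \Pi_p(k)\asymp\sqrt{(k+p)/p}\quad\text{if }p\ge2,
\end{equation}
with absolute implied constants. \textit{The first main result} settles the problem for every source.

\begin{Th}\label{Th.source}
Let $\X$ be a source and $k=\sd_p\X$. All weakly Sobolev maps on $\X$, with arbitrary targets, are Sobolev if and only if $k<\infty$. More precisely:

{\rm(1)} If $k<\infty$, then every weakly Sobolev map $u$ on $\X$ satisfies
\begin{equation}\label{eq.main}
\En_p(u)\le\Pi_p(k)\,\Lambda_p(u)<\infty,
\end{equation}
and no smaller constant works for this $\X$.

{\rm(2)} If $k=\infty$, then for every infinite-dimensional separable Banach space $\Y$ there is a weakly Sobolev map $u\in L_p(\X,\Y)$ with relatively compact image that is not Sobolev.
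\end{Th}

\begin{Cor}\label{Cor.examples}
{\rm(1)} A nonempty open set $\Omega\subset\R^n$ has Sard dimension $n$. In particular, for $p\in[1,2]$, every weakly Sobolev map $u:\Omega\to\Y$ satisfies
$$
\int_\Omega|Du|^p\,dx\le n\sup_{h\in\LIP_1(\Y)}\int_\Omega|\nabla(h\circ u)|^p\,dx,
$$
and $n$ is the least factor valid for all targets.

{\rm(2)} Suppose that every $f\in S_p(\X)$ is Lipschitz on each of countably many sets covering almost all of $\X$ (the Luzin--Lipschitz property). Then $\sd_p\X\le\dim_H\X$.

{\rm(3)} Let $C$ be the middle-thirds Cantor set, and give $\X=[0,1]\times C\subset\R^2$ its natural Ahlfors regular measure. There is a continuous weakly Sobolev map $\X\to\ell_2$ that is not Sobolev.
\end{Cor}

The proof of Theorem \ref{Th.source} has four stages.
\begin{itemize}
\item[\((\mathbf{ST}1)\)] Sawtooth functions let us use different $1$-Lipschitz functions on different parts of $\Y$ at no cost. Energy can therefore be lost only when $u$ passes through the same point in several directions.
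\item[\((\mathbf{ST}2)\)] A duality argument turns these directions into normal currents. By a theorem of G.~De Philippis and F.~Rindler \cite{DR}, they span a space of dimension at most $\sd_p\X$.
\item[\((\mathbf{ST}3)\)] Pietsch's domination theorem, applied in this space, gives \eqref{eq.main}.
\item[\((\mathbf{ST}4)\)] Conversely, we fold a nonsingular map so that its direction becomes almost independent of its value. A Lipschitz function on the target then cannot adapt to the direction.
\end{itemize}

For targets the relevant quantity is the \textit{current dimension} $\cd\Y$, the supremum of the numbers of independent one-dimensional normal currents in $\Y$ (Definition \ref{Def.cd}). It is at most $\dim_H\Y$, and it can equal $1$ when $\dim_H\Y=\infty$ (Remark \ref{Rem.cd}). \textit{The second main result} is the counterpart of Theorem \ref{Th.source}.

\begin{Th}\label{Th.target}
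Let $\Y$ be a target and $k=\cd\Y$. All weakly Sobolev maps into $\Y$, with arbitrary sources, are Sobolev if and only if $k<\infty$. In this case, the least constant $C$ such that $\En_p(u)\le C\Lambda_p(u)$ for all these maps satisfies
$$
k^{1/\max\{p,2\}}\le C\le\Pi_p(k).
$$
In particular, $C=\sqrt k$ for $p=2$.
\end{Th}

Now let $Q=[0,1]^n$, and let $\|Df\|$ denote the variation measure of $f\in BV(Q)$, taken in the interior of $Q$. A continuous map $u:Q\to\Y$ is \textit{weakly BV} if $h\circ u\in BV(Q)$ for all $h\in\LIP(\Y)$. It is \textit{BV} if, in addition, one finite measure dominates $\|D(h\circ u)\|$ for all $h\in\LIP_1(\Y)$. For $n=1$ the two notions agree \cite[Theorem 1.2]{OT}. \textit{The third main result} shows that in higher dimensions they agree for H\"older maps, but not for all continuous maps.

\begin{Th}\label{Th.BV}
Let $n\ge2$, and let $\omega:(0,\infty)\to(0,\infty)$ be nondecreasing with $\omega(0+)=0$. The following are equivalent:

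{\rm(1)} for every target $\Y$, every weakly BV map $u:Q\to\Y$ satisfying $\dd(u(x),u(x'))\le\omega(|x-x'|)$ for $x\ne x'$ is BV;

{\rm(2)} $\liminf_{t\to0}t^{-\alpha}\omega(t)=0$ for some $\alpha>0$.

If {\rm(2)} fails, then {\rm(1)} fails for $\Y=\ell_2$.
\end{Th}

Let us compare these results with earlier work. Absolutely continuous curves with $p=1$ were also treated by V.~I.~Bakhtin, and planar domains by S.~V.~Pavlov; see the accounts in \cite{OT,O,T}. Tyulenev \cite{T} proved that weakly Sobolev maps are Sobolev when $p>1$ and $\X$ is complete, uniformly locally doubling and supports a weak local $(1,p)$-Poincar\'e inequality. The most general result known to us is due to Oleinik \cite{O}. It gives this conclusion for $p\ge1$ if $\X$ has finite Hausdorff dimension and the Luzin--Lipschitz property, or if $\Y$ has finite Hausdorff dimension. These sufficient conditions are recovered in Corollary \ref{Cor.examples}(2) and Theorem \ref{Th.estimate}. Our new contributions are the necessary and sufficient conditions, the optimal constants and Theorem \ref{Th.BV}.

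Problem (P3) of \cite{T} asks whether all assumptions on the spaces can be removed. Corollary \ref{Cor.examples}(3) shows that they cannot. Theorem \ref{Th.BV} answers, for cubes, the question about continuous BV maps raised in Problem (P2) of \cite{T}. Counterexamples with jumps were found earlier by D.~M.~Stolyarov and Tyulenev \cite{ST}.

Several of our tools come from elsewhere. Gluing sawtooth functions is the device of \cite[\S4]{OT}; see also \cite{Bate}. Uniform boundedness and reduction to finitely many Lipschitz functions are used in \cite{O,T}, where the reduction is credited to Pavlov. The theorem of \cite{DR} was applied to images of measures under Lipschitz and Sobolev maps in \cite{DMR,ES,EM}. Stage $(\mathbf{ST}2)$ is closest to the energy image density theorem of S.~Eriksson-Bique and M.~Murugan \cite{EM}. Here we need a linear relation between differentials whose coefficients depend only on the \textit{value} of the map.

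\section{Background and notation}

\subsection{Lipschitz functions and measures}
We write $L_h$ for the Lipschitz constant of $h$ and $\LIP_b(\Y)$ for the bounded Lipschitz functions. McShane's theorem, which extends a real-valued Lipschitz function from a subset with the same constant, is used freely. The restriction of a measure $\mu$ to a set $A$ is $\mu\lfloor_A$, and $\bigvee$ denotes the least upper bound of a family of measures. The standard basis vectors are $e_1,e_2,\dots$. For $\eta>0$ we put
\begin{equation}\label{eq.fold}
\Theta_\eta(z):=\bigl(\dist(z_1,\eta\mathbb Z),\dots,\dist(z_k,\eta\mathbb Z)\bigr),\qquad z\in\R^k.
\end{equation}
The Peano curve $P_k:[0,1]\to[0,1]^k$ is $1/k$-H\"older and pushes $\Leb^1$ forward to Lebesgue measure on the cube \cite{Milne}.

\subsection{Sobolev functions}
The class $S=S_p(\X)$ consists of the Borel functions $\X\to\R$ that agree a.e.\ with a function having a $p$-weak upper gradient in $L_p(\m)$. It has the following properties, where inequalities hold a.e.
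\begin{itemize}
\item[(S1)] $S$ is a vector space containing the constants, $|D1|=0$, and $|D(af+bg)|\le|a||Df|+|b||Dg|$ for $a,b\in\R$.
\item[(S2)] If $F\in S^N$ and $\phi\in\LIP(\R^N)$, then $\phi\circ F\in S$ and $|D(\phi\circ F)|\le L_\phi\sum_i|Df_i|$.
\item[(S3)] $|Df|=0$ on $\{f=0\}$.
\item[(S4)] If $f_j\in S$ converge a.e.\ to $f\in S$, $|Df_j|\le g_j$, and $g_j\to g$ in $L_p(\m)$, then $|Df|\le g$.
\item[(S5)] In (S4), a real-valued Borel limit $f$ automatically belongs to $S$.
\end{itemize}
For (S1)--(S3) see \cite[Chapter 6]{HKST}. To obtain (S4) and (S5), use Fuglede's lemma to pass to a subsequence with $\int_\gamma|g_j-g|\to0$ for $p$-a.e.\ curve $\gamma$. On $p$-a.e.\ nonconstant curve, the good representatives of the $f_j$ are then equicontinuous and converge on a dense set. Hence they converge on the whole curve, and the upper gradient inequality passes to the limit.

By (S1) and (S3), $|Df|=|Dg|$ a.e.\ on any Borel set where $f-g$ or $f+g$ is constant. We call this property \textit{locality}.

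\begin{Lm}\label{Lm.lsc}
If $f_j\in S$ converge a.e.\ to $f\in S$ and $\sup_j|Df_j|\in L_p(\m)$, then $\||Df|\|_p\le\sup_j\||Df_j|\|_p$.
\end{Lm}

\begin{proof}
A dominated sequence in $L_p$ has a weakly convergent subsequence, also for $p=1$. By Mazur's lemma, suitable convex combinations of the tails of $\{|Df_j|\}$ converge in norm. Apply (S4) to the same combinations of the $f_j$.
\end{proof}

We need an elementary version of N.~Gigli's cotangent module \cite{Gigli}. Let $F\in S^N$. By (S1), for a.e.\ $x$ the function $a\mapsto|D(a\cdot F)|(x)$ on $\mathbb Q^N$ extends to a seminorm $q_x^F$ on $\R^N$. This seminorm is Borel in $x$ and satisfies $q_x^F(a)\le\|a\|_{\ell_1}G_F(x)$. For each fixed $a\in\R^N$ we have $q^F_x(a)=|D(a\cdot F)|(x)$ a.e.

A \textit{form} is an element $\Xi=\sum_{i=1}^N\alpha_i\,df_i$ of the algebraic tensor product of the bounded Borel functions on $\X$ with $S$. We put
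$$
|\Xi|(x):=q_x^F(\alpha_1(x),\dots,\alpha_N(x)).
$$
Up to null sets this does not depend on the representation, as one sees by expanding two representations in a basis of the span of all the $f_i$ involved. Clearly $|\Xi+\Xi'|\le|\Xi|+|\Xi'|$ and $|\alpha\,df|=|\alpha||Df|$.

\begin{Lm}\label{Lm.chain}
If $F\in S^N$ and $\psi\in C^1(\R^N)$ is Lipschitz, then $\bigl|d(\psi\circ F)-\sum_i\partial_i\psi(F)\,df_i\bigr|=0$ a.e.
\end{Lm}

\begin{proof}
Given $\varepsilon>0$, cover $\R^N$ by countably many balls $B$ on which $|\nabla\psi-a_B|\le\varepsilon$ for some vector $a_B$. The restriction of $\psi(y)-a_B\cdot y$ to $B$ has an $\varepsilon$-Lipschitz extension. By locality and (S2), $|D(\psi\circ F-a_B\cdot F)|\le\varepsilon NG_F$ a.e.\ on $F^{-1}(B)$. Hence the expression in the lemma is at most $2\varepsilon NG_F$ a.e.
\end{proof}

\begin{Lm}\label{Lm.product}
Let $\Z$ be a separable metric space without nonconstant rectifiable curves, with a finite Borel measure $\kappa$. Let $\X=[0,1]\times\Z$ carry the product metric and a measure comparable to $\Leb^1\otimes\kappa$. If $f:\X\to\R$ is continuous and all $f(\cdot,z)$ are $1$-Lipschitz, then $f\in S_p(\X)$ and $|Df|=|\partial_tf|$ a.e.
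\end{Lm}

\begin{proof}
Each rectifiable curve lies in a segment $[0,1]\times\{z\}$, so the local Lipschitz constant of $f$ in $t$ is an upper gradient. Conversely, for a curve family of zero $p$-modulus there is a function in $L_p$ with infinite integral over each of its curves. By Fubini's theorem, $|Df|$ therefore satisfies the upper gradient inequality on all subsegments of $[0,1]\times\{z\}$ for $\kappa$-a.e.\ $z$. It remains to differentiate.
\end{proof}

\subsection{Summing norms}\label{ss.summing}
For vectors $v_1,\dots,v_J$ in a finite-dimensional normed space $E$, put
\begin{equation}\label{eq.sw}
\mathsf s:=\Bigl(\frac1J\sum_j\|v_j\|^p\Bigr)^{1/p},\qquad
\mathsf w:=\max_{\|\ell\|_{E^*}\le1}\Bigl(\frac1J\sum_j|\ell(v_j)|^p\Bigr)^{1/p}.
\end{equation}
By definition, $\pi_p(E)$ is the least constant with $\mathsf s\le\pi_p(E)\mathsf w$ for all such families. It does not increase on passing to a subspace, so $\Pi_p$ is nondecreasing. We use three classical facts \cite[Chapters 2 and 4]{DJT}. First, $\pi_2(E)=\sqrt{\dim E}$. Second, $\pi_p(E)$ is nonincreasing in $p$. Third, by Pietsch's theorem there is a probability measure $\lambda$ on the unit ball of $E^*$ such that
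\begin{equation}\label{eq.Pietsch}
\|v\|^p\le\pi_p(E)^p\int|\ell(v)|^p\,d\lambda(\ell),\qquad v\in E.
\end{equation}
Replacing nonzero vectors $v_j$ by $\|v_j\|^{p/r-1}v_j$ shows that $\pi_p(E)^p\le\pi_r(E)^r$ for $p\le r$. Thus, for $\dim E=k$,
\begin{equation}\label{eq.pi_bounds}
k^{1/\max\{p,2\}}\le\pi_p(E)\le k^{1/\min\{p,2\}}.
\end{equation}
The standard basis gives $\pi_p(\ell_\infty^k)\ge k^{1/p}$, which proves the first part of \eqref{eq.Pi}. The second part is a theorem of R.~Lata{\l}a and P.~Nayar \cite{LN}. We know no closed formula for $\Pi_p(k)$ when $p>2$, and the proofs do not need one.

\subsection{Normal currents}
Following \cite{AK}, a (one-dimensional) \textit{current} in $\Y$ is a bilinear map $T:\LIP_b(\Y)\times\LIP(\Y)\to\R$ such that:
\begin{itemize}
\item[(T1)] $|T(\phi,g)|\le L_g\int|\phi|\,d\mu$ for some finite Borel measure $\mu$, the least of which is denoted by $\|T\|$;
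\item[(T2)] $T(\phi,g)=0$ if $g$ is constant on a neighborhood of $\{\phi\ne0\}$;
\item[(T3)] $T(\phi,g_n)\to T(\phi,g)$ if $g_n\to g$ pointwise and $\sup_nL_{g_n}<\infty$.
\end{itemize}
It is \textit{normal} if $T(1,\phi)=\int\phi\,d(\partial T)$ on $\LIP_b(\Y)$ for a finite signed measure $\partial T$.

Let $T[g]$ be the signed measure with $T(\phi,g)=\int\phi\,dT[g]$. It vanishes on every Borel set where $g$ is constant \cite[Theorem 3.5]{AK}. The proof of Lemma \ref{Lm.chain} therefore gives the usual chain rule
\begin{equation}\label{eq.chainT}
T[\psi\circ H]=\sum_i\partial_i\psi(H)\,T[h_i]
\end{equation}
for $H=(h_1,\dots,h_N)\in\LIP(\Y)^N$ and Lipschitz $\psi\in C^1(\R^N)$. In particular, if $T$ is normal and $\chi\in\LIP_b(\Y)$, then $(\phi,g)\mapsto T(\chi\phi,g)$ is normal.

\begin{Def}\label{Def.cd}
Normal currents $T_1,\dots,T_k$ in $\Y$ are \textit{independent} if there are $h_1,\dots,h_k\in\LIP(\Y)$ and a finite Borel measure $\mu$ such that
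\begin{equation}\label{eq.indep}
T_i[h_j]=b_{ij}\,\mu\quad\text{for all }i,j,\qquad \mu\bigl(\{\det(b_{ij})\ne0\}\bigr)>0.
\end{equation}
The choice of the dominating measure $\mu$ is immaterial. We let $\cd\Y$ be the supremum of those $k$ for which $k$ independent normal currents exist.
\end{Def}

We will apply two further known results. The first is \cite[Corollary 1.12]{DR}, stated for vector measures.

\begin{Prop}\label{Prop.DR}
Let $\nu$ be a finite Borel measure on $\R^k$, and let $b_1,\dots,b_k\in L_1(\nu;\R^k)$. If each $\operatorname{div}(b_i\nu)$ is a finite measure, then the restriction of $\nu$ to $\{\det(b_1,\dots,b_k)\ne0\}$ is absolutely continuous with respect to $\Leb^k$.
\end{Prop}

The second is the superposition principle of L.~Ambrosio and D.~Trevisan \cite[Theorem 7.1]{AT}.

\begin{Prop}\label{Prop.AT}
Let $\{\nu_t\}_{t\in(0,1)}$ be a weakly continuous family of Borel probability measures on $\R^{\mathbb N}$, and let $c:(0,1)\times\R^{\mathbb N}\to\R^{\mathbb N}$ be Borel with bounded components. Suppose that $\frac d{dt}\int\psi\,d\nu_t=\int\nabla\psi\cdot c_t\,d\nu_t$ for every bounded Lipschitz $C^1$ function $\psi$ of finitely many coordinates. Then there is a Borel probability measure on $C([0,1],\R^{\mathbb N})$ with time marginals $\nu_t$ that is concentrated on coordinatewise absolutely continuous curves satisfying $\gamma'(t)=c_t(\gamma(t))$ for a.e.\ $t$.
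\end{Prop}

\section{Tracking the Sobolev energy via Lipschitz post-compositions}\label{s.upper}

In this section $u:\X\to\Y$ is a fixed weakly Sobolev map. We use only (S1)--(S4) and the $\sigma$-finiteness of $\m$. This will matter in \S\ref{s.BV}.

\begin{Lm}\label{Lm.glue}
We have $\Lambda_p(u)<\infty$. If $A_1,\dots,A_J\subset\Y$ are disjoint Borel sets and $h_1,\dots,h_J\in\LIP_1(\Y)$, then
$$
\sum_{j=1}^J\int_{u^{-1}(A_j)}|D(h_j\circ u)|^p\,d\m\le\Lambda_p(u)^p .
$$
\end{Lm}

\begin{proof}
Consider the Banach space of Lipschitz functions vanishing at a fixed point of $\Y$. By (S4), the seminorm $h\mapsto\||D(h\circ u)|\|_p$ is countably subadditive on it. Every such seminorm is bounded, by Zabreiko's lemma \cite[Lemma 1.6.3]{Meg}.

For the second claim, inner regularity of the finite measures $u_\#(|D(h_j\circ u)|^p\m)$ lets us assume that the $A_j$ are compact. Let $\eta>0$ be smaller than their mutual distances. The function equal to $\dist(h_j,\eta\mathbb Z)$ on $A_j$ is $1$-Lipschitz on $\bigcup_jA_j$. Extend it to $h\in\LIP_1(\Y)$. Each $A_j$ is a countable union of Borel sets on which $h-h_j$ or $h+h_j$ is constant. By locality, $|D(h\circ u)|=|D(h_j\circ u)|$ a.e.\ on $u^{-1}(A_j)$, and the claim follows.
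\end{proof}

The next lemma is the central step. Note that $u$ is not yet known to be Sobolev.

\begin{Lm}\label{Lm.alternative}
Let $H=(h_1,\dots,h_k)\in\LIP(\Y)^k$, $F=H\circ u$ and $\nu=u_\#(G_F^p\m)$. At least one of the following holds:

{\rm(a)} there is a Borel field of unit vectors $\xi:\Y\to\R^k$ such that $q_x^F(\xi(u(x)))=0$ for a.e.\ $x$;

{\rm(b)} there are normal currents $T_1,\dots,T_k$ in $\Y$ satisfying \eqref{eq.indep} with $\mu=\nu$.
\end{Lm}

\begin{proof}
We assume that (b) fails and prove (a).

\textit{Step 1.} Let $\mathcal B$ be the set of $b\in L_1(\nu;\R^k)$ for which some normal current $T$ satisfies $T[h_j]=b_j\nu$ for all $j$. Choose a sequence $\{b^n\}$ dense in $\mathcal B$. Since (b) fails, the vectors $b^n(y)$ span a proper subspace of $\R^k$ for $\nu$-a.e.\ $y$. The Gram--Schmidt procedure gives a Borel unit field $\xi$ that is a.e.\ orthogonal to this subspace. Hence
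\begin{equation}\label{eq.orth}
\xi\cdot b=0\quad\text{$\nu$-a.e., for every }b\in\mathcal B.
\end{equation}

Let $\mathcal F$ be the span of the forms $\phi(u)\,d(g\circ u)$, where $\phi$ is bounded and Borel on $\Y$ and $g\in\LIP(\Y)$. Equip it with the seminorm $\||\Xi|\|_p$, and put $\Xi_0:=\sum_j\xi_j(u)\,d(h_j\circ u)$. Let $\lambda$ be the image under $u$ of a finite measure equivalent to $\m$. We claim that
\begin{equation}\label{eq.closure}
(0,\Xi_0)\text{ lies in the closure of }\{(g,d(g\circ u)):g\in\LIP_b(\Y)\}\text{ in }L_1(\lambda)\times\mathcal F.
\end{equation}
Suppose not. The Hahn--Banach theorem gives $\beta\in L_\infty(\lambda)$ and a linear functional $L$ on $\mathcal F$ such that
$$
|L(\Xi)|\le\||\Xi|\|_p,\qquad L(\Xi_0)\ne0,\qquad L(d(g\circ u))=\int g\beta\,d\lambda\quad\text{for }g\in\LIP_b(\Y).
$$

\textit{Step 2.} We show that $T(\phi,g):=L(\phi(u)\,d(g\circ u))$ is a normal current. For fixed $g$, we have $|T(\phi,g)|\le\|\phi\|_{L_p(\sigma_g)}$, where $\sigma_g:=u_\#(|D(g\circ u)|^p\m)$. So there is a finite signed measure $T[g]\ll\sigma_g$ with $T(\phi,g)=\int\phi\,dT[g]$ for all bounded Borel $\phi$. For disjoint Borel sets $A_j$, functions $g_j\in\LIP_1(\Y)$ and suitable signs, Lemma \ref{Lm.glue} gives
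$$
\sum_j|T[g_j](A_j)|=L\Bigl(\sum_j\pm\chi_{A_j}(u)\,d(g_j\circ u)\Bigr)\le\Lambda_p(u).
$$
Thus $\bigvee_{g\in\LIP_1(\Y)}|T[g]|$ is a finite measure, which proves (T1). Locality gives (T2), even when $g$ is constant only on $\{\phi\ne0\}$.

By Lemma \ref{Lm.chain}, for $\phi,g\in\LIP_b(\Y)$,
$$
T(\phi,g)=T(1,\phi g)-T(g,\phi)=\int\phi g\beta\,d\lambda-\int g\,dT[\phi].
$$
Dominated convergence now yields (T3) for uniformly bounded $g_n$. If $\phi$ has bounded support, we reduce to this case by truncating $g_n$ and $g$ without changing them on that support. A general $\phi$ is handled by approximation, using (T1). Finally, $\partial T=\beta\lambda$.

\textit{Step 3.} Since $T[h_j]\ll\sigma_{h_j}\le\nu$, the current $T$ defines an element $b\in\mathcal B$. By \eqref{eq.orth}, $L(\Xi_0)=\int\xi\cdot b\,d\nu=0$. This contradiction proves \eqref{eq.closure}.

Hence there are $g_n\in\LIP_b(\Y)$ with $g_n\circ u\to0$ a.e.\ and $|d(g_n\circ u)-\Xi_0|\to0$ in $L_p(\m)$. For $a\in\mathbb Q^k$, apply (S4) to the sequence $a\cdot F-g_n\circ u$. We obtain
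$$
q_x^F(a)\le q_x^F\bigl(a-\xi(u(x))\bigr)\quad\text{for a.e.\ $x$ and all }a\in\mathbb Q^k.
$$
For each such $x$, let $a\to\xi(u(x))$. This gives (a).
\end{proof}

\begin{Th}\label{Th.estimate}
Let $k\ge0$ be an integer. Each of the conditions
$$
{\rm(i)}\ \sd_p\X\le k,\qquad{\rm(ii)}\ \mathcal H^{k+1}(u(\X))=0,\qquad{\rm(iii)}\ \cd\Y\le k
$$
implies $\En_p(u)\le\Pi_p(k)\Lambda_p(u)<\infty$.
\end{Th}

\begin{proof}
\textit{Step 1.} We check that alternative (a) of Lemma \ref{Lm.alternative} holds for every $H\in\LIP(\Y)^{k+1}$. Under (iii), alternative (b) is impossible by definition.

Under (i) or (ii), the measure $\nu_F$ is singular for $F=H\circ u$. Apply the lemma to the weakly Sobolev map $F:\X\to\R^{k+1}$ and the coordinate functions. If (b) held, then by \eqref{eq.chainT} the vector measures $(b_{ij})_j\,\nu_F$ would have divergences $-\partial T_i$. Proposition \ref{Prop.DR} would contradict the singularity of $\nu_F$. So (a) holds with a field $\xi_0$ on $\R^{k+1}$, and we take $\xi=\xi_0\circ H$.

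\textit{Step 2.} Now fix any $N$ and $H\in\LIP_1(\Y)^N$. Put $F=H\circ u$ and $\nu=u_\#(G_F^p\m)$. An essential supremum is attained along a countable subfamily, so it suffices to prove
\begin{equation}\label{eq.goal}
\nu(\Y)\le\Pi_p(k)^p\Lambda_p(u)^p.
\end{equation}
Let $\mathcal Q$ be the compact metrizable space of seminorms $q$ on $\R^N$ with $\max_iq(e_i)=1$. Push $G_F^p\m$ forward by $x\mapsto(u(x),q^F_x/G_F(x))$ and disintegrate over $\Y$. This gives probability measures $\mathsf Q_y$ on $\mathcal Q$. The seminorms
$$
M_y(a):=\Bigl(\int q(a)^p\,d\mathsf Q_y(q)\Bigr)^{1/p}
$$
satisfy, for every bounded Borel $\alpha:\Y\to\R^N$,
\begin{equation}\label{eq.disint}
\int_\X q_x^F\bigl(\alpha(u(x))\bigr)^p\,d\m(x)=\int_\Y M_y(\alpha(y))^p\,d\nu(y).
\end{equation}

Let $K_y$ be the kernel of $M_y$. Apply Step 1 to each choice of $k+1$ components of $H$. By \eqref{eq.disint}, for $\nu$-a.e.\ $y$, any $k+1$ of the vectors $e_1,\dots,e_N$ are linearly dependent modulo $K_y$. Therefore the subspace $V_y:=K_y^\perp$ of $\ell_\infty^N$ has dimension at most $k$. Its dual is $\ell_1^N/K_y$.

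\textit{Step 3.} Fix such a point $y$. Testing on a basis of $K_y$, we see that $\mathsf Q_y$-a.e.\ $q$ vanishes on $K_y$, and so defines a seminorm on $V_y^*$. For such $q$, choose $i$ with $q(e_i)=1$. By the Hahn--Banach theorem there is $v\in\R^N$ with $v_i=1$ and $|a\cdot v|\le q(a)$ for all $a$. Then $v\in V_y$ and $\|v\|_{\ell_\infty}=1$. If $\lambda$ is the measure from \eqref{eq.Pietsch} for $V_y$, it follows that
$$
1\le\Pi_p(k)^p\int q(\ell)^p\,d\lambda(\ell).
$$
The measure $\lambda$ does not depend on $q$. Integrating against $\mathsf Q_y$, we get
\begin{equation}\label{eq.pointwise}
1\le\Pi_p(k)^p\max_{\|a\|_{\ell_1}\le1}M_y(a)^p.
\end{equation}

\textit{Step 4.} Let $\{a_j\}$ be dense in the unit ball of $\ell_1^N$, so that $a_j\cdot H\in\LIP_1(\Y)$. Given $J$, partition $\Y$ according to the first index $j\le J$ that maximizes $M_y(a_j)$. By \eqref{eq.disint} and Lemma \ref{Lm.glue},
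$$
\int\max_{j\le J}M_y(a_j)^p\,d\nu(y)\le\Lambda_p(u)^p.
$$
Letting $J\to\infty$ and using \eqref{eq.pointwise}, we obtain \eqref{eq.goal}.
\end{proof}

\section{Almost extremal maps on a given source}

\subsection{Folding a nonsingular map}
Let $E=(\R^k,\|\cdot\|)$ be a normed space. A $1$-Lipschitz map $\Theta:E\to\Y$ is an \textit{$\eta$-folding} if it is $\eta\mathbb Z^k$-periodic and $E$ is a countable union of Borel sets on each of which $\Theta$ is isometric. One example is the projection onto the torus $E/\eta\mathbb Z^k$. Another is the map $\Theta_\eta:\ell_2^k\to\ell_2^k$ from \eqref{eq.fold}.

\begin{Prop}\label{Prop.fold}
Let $F\in S^k$ be nonsingular, let $v_1,\dots,v_J\in E$, and let $\mathsf s,\mathsf w$ be given by \eqref{eq.sw}. For each $\varepsilon>0$ there is a Lipschitz map $\Phi:\R^k\to E$ with $\Phi(0)=0$ such that, for all small $\eta>0$ and every $\eta$-folding $\Theta$, the map $u=\Theta\circ\Phi\circ F$ satisfies
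$$
\En_p(u)\ge\mathsf s-\varepsilon,\qquad\Lambda_p(u)\le\mathsf w+\varepsilon.
$$
\end{Prop}

\begin{proof}
The map $u$ is weakly Sobolev by (S2). We choose small parameters $\tau$, $\delta$ and $\eta$, in this order.

\textit{Step 1.} We find $\psi\in C_c^\infty(\R^k\setminus\{0\})$ such that, for $f=\psi\circ F$, the measure $\mu:=F_\#(|Df|^p\m)$ is a probability measure whose singular part has mass at most $\tau$.

For some $i$, the measure $\nu_i:=F_\#(|Df_i|^p\m)$ is not singular. Let $\nu_F^s$ be the singular part of $\nu_F$. By differentiation of measures, there is $y_0\ne0$ with
$$
\lim_{r\to0}r^{-k}\nu_i(B_r(y_0))>0,\qquad\lim_{r\to0}r^{-k}\nu_F^s(B_{2r}(y_0))=0.
$$
Take $\psi_0\in C_c^\infty(B_2(0))$ with $\psi_0(y)=y_i$ on $B_1(0)$, and put $\psi_r(y)=r\psi_0((y-y_0)/r)$. By Lemma \ref{Lm.chain},
$$
\nu_i\lfloor_{B_r(y_0)}\le F_\#\bigl(|D(\psi_r\circ F)|^p\m\bigr)\le C\nu_F\lfloor_{B_{2r}(y_0)},
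$$
where $C$ is independent of $r$. For small $r$, a multiple of $\psi_r$ has the required properties.

\textit{Step 2.} By locality, $f_\#(|Df|^p\m)$ has no atoms. Partition $\R$ into intervals $I_1,\dots,I_J$, each of mass $1/J$, and put $\X_j=f^{-1}(I_j)$. Let $\gamma:\R\to E$ be the polygonal curve with $\gamma(0)=0$ and $\gamma(t)=c_j+tv_j$ on $I_j$, for suitable $c_j\in E$. Define
$$
\Phi(y):=\gamma(\psi(y))+\delta y,\qquad U:=\Phi\circ F.
$$
On $\X_j$ we have $U=c_j+fv_j+\delta F$. Put $c_0=\sum_i\|e_i\|$. For smooth $h\in\LIP_1(E)$, locality and Lemma \ref{Lm.chain} give
\begin{equation}\label{eq.grad}
\Bigl||D(h\circ U)|-|\nabla h(U)\cdot v_j|\,|Df|\Bigr|\le c_0\delta G_F\quad\text{a.e.\ on }\X_j.
\end{equation}
Taking for $h$ a norming functional of each $v_j$, we obtain $\En_p(U)\ge\mathsf s-c_0\delta\|G_F\|_p$.

If $\Theta$ is isometric on a Borel set $A$ and $h\in\LIP_1(E)$, then $h\circ(\Theta|_A)^{-1}$ extends to a $1$-Lipschitz function on $\Y$. By locality, $|Du|\ge|DU|$ a.e. This proves the lower bound for small $\delta$.

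\textit{Step 3.} On $\psi^{-1}(I_j)$, the map $\Phi$ agrees with the smooth map $y\mapsto c_j+\psi(y)v_j+\delta y$, whose Jacobian is $\delta^{k-1}(\delta+\nabla\psi\cdot v_j)$. After excluding countably many values of $\delta$, all these Jacobians are nonzero $\Leb^k$-a.e. These smooth maps then push absolutely continuous measures to absolutely continuous measures. Consequently,
$$
\sigma_j:=U_\#\bigl(|Df|^p\m\lfloor_{\X_j}\bigr)=\rho_j\Leb^k+\sigma_j',
$$
where $\rho_j\ge0$, $\sigma_j'\ge0$, $\int\rho_j\le1/J$ and $\sum_j\sigma'_j(\R^k)\le\tau$.

Let $\rho_j^\eta$ be obtained by averaging $\rho_j$ over the cubes of the grid $\eta\mathbb Z^k$. For small $\eta$ we have $\sum_j\|\rho_j-\rho_j^\eta\|_{L_1}\le\tau$. Put $M=\max_j\|v_j\|$. If $h\in\LIP_1(E)$ is smooth and $\eta\mathbb Z^k$-periodic, then
$$
\sum_j\int|\nabla h\cdot v_j|^p\,d\sigma_j\le\eta^{-k}\int_{[0,\eta]^k}\frac1J\sum_j|\nabla h(z)\cdot v_j|^p\,dz+2\tau M^p\le\mathsf w^p+2\tau M^p.
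$$
Together with \eqref{eq.grad}, this gives
$$
\bigl\||D(h\circ U)|\bigr\|_p\le(\mathsf w^p+2\tau M^p)^{1/p}+c_0\delta\|G_F\|_p\le\mathsf w+\varepsilon
$$
for small $\tau$ and $\delta$. By mollification, (S2) and Lemma \ref{Lm.lsc}, the bound holds for all $\eta\mathbb Z^k$-periodic $h\in\LIP_1(E)$. In particular, it holds for $h=g\circ\Theta$ with $g\in\LIP_1(\Y)$.
\end{proof}

\subsection{Sources of infinite Sard dimension}
When several folded maps are combined, the value of one could reveal the direction of another. We avoid this by giving them disjoint supports.

\begin{Lm}\label{Lm.disjoint}
Let $\sd_p\X=\infty$ and $k_1,k_2,\ldots\in\mathbb N$. There are nonsingular maps $F_i\in S^{k_i}$ such that the sets $\{F_i\ne0\}$ are pairwise disjoint and have finite measure. If continuous nonsingular maps exist in every dimension, then the $F_i$ can be taken continuous.
\end{Lm}

\begin{proof}
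Say that $F\in S^k$ is nonsingular on a Borel set $A$ if $F_\#(G_F^p\m\lfloor_A)$ is not singular. In that case $F_\#(|Df_i|^p\m\lfloor_A)$ is not singular for some $i$, and deleting any other component leaves a map that is nonsingular on $A$. A map that is nonsingular on a countable union is nonsingular on one of its members. Call $A$ \textit{large} if for every $k$ some $F\in S^k$ is nonsingular on $A$. By these observations, if $A\cup A'$ is large, then $A$ or $A'$ is large.

Suppose that $O=\{\rho>0\}$ is large, where $\rho\in S$; initially $\rho=1$. Given $k$, choose $F\in S^k$ nonsingular on $O$. The space $\X$ is covered by countably many balls $B_r(x)$ with $\m(B_{2r}(x))<\infty$. For one of them and some $t>0$, the map $F$ is nonsingular on $A:=\{\rho_0>t\}$, where
$$
\rho_0:=\min\{\rho,(r-\dd(\cdot,x))_+\}\in S.
$$
Choose disjoint closed balls $B,B'\subset\R^k$ such that $F$ is nonsingular on both $A\cap F^{-1}(\frac12B)$ and $A\cap F^{-1}(\frac12B')$. The sets $O\setminus F^{-1}(B)$ and $O\setminus F^{-1}(B')$ cover $O$, so we may assume that the first is large. It equals $\{\rho'>0\}$, where $\rho'=\min\{\rho,\dist(F,B)\}\in S$.

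Let $\chi$ be a Lipschitz function equal to $1$ on $\frac12B$ and to $0$ outside $B$. Put
$$
\widetilde F:=\min\{1,(\rho_0/t)_+\}\,\chi(F)\,F.
$$
By (S2), $\widetilde F\in S^k$. It agrees with $F$ on $A\cap F^{-1}(\frac12B)$, so it is nonsingular by locality. The set $\{\widetilde F\ne0\}$ has finite measure and lies in $O\setminus\{\rho'>0\}$. We now repeat the construction with $\rho'$ in place of $\rho$. For the last assertion, use only continuous functions throughout, including in the definition of large sets.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th.source}]
Let $k<\infty$. Inequality \eqref{eq.main} is Theorem \ref{Th.estimate}(i). Its optimality is trivial for $k=0$. For $k\ge1$, apply Proposition \ref{Prop.fold} with the projection onto the torus. Any admissible constant is then at least $\mathsf s/\mathsf w$ for every nonzero family in every $k$-dimensional space $E$. So it is at least $\Pi_p(k)$.

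Now let $k=\infty$. Choose integers $k_i\ge4^{i\max\{p,2\}}$ and maps $F_i$ as in Lemma \ref{Lm.disjoint}. The standard basis of $\ell_2^{k_i}$ has $\mathsf s=1$ and $\mathsf w=k_i^{-1/\max\{p,2\}}\le4^{-i}$. Let $\Phi_i$ be given by Proposition \ref{Prop.fold} with $\varepsilon=4^{-i}$. By Dvoretzky's theorem \cite[Chapter 19]{DJT}, there are linear maps $\iota_i:\ell_2^{k_i}\to\Y$ with $|z|/2\le\|\iota_iz\|\le|z|$. For small $\eta_i$, the maps $u_i:=2^i\iota_i\circ\Theta_{\eta_i}\circ\Phi_i\circ F_i$ satisfy
$$
\En_p(u_i)\ge2^{i-2},\qquad\Lambda_p(u_i)\le2^{1-i},\qquad\sup_\X\|u_i\|+\|u_i\|_{L_p(\X,\Y)}\le2^{-i}.
$$
The last bound uses that $u_i$ vanishes outside $\{F_i\ne0\}$, a set of finite measure.

The map $u:=\sum_iu_i$ belongs to $L_p(\X,\Y)$ and has relatively compact image. If $h\in\LIP_1(\Y)$ and $h(0)=0$, then $h\circ u=\sum_ih\circ u_i$ by disjointness. By (S5), $u$ is weakly Sobolev. On the other hand, locality gives $|Du|\ge|Du_i|$ a.e.\ for every $i$. Hence $\En_p(u)=\infty$. Note also that $u$ is continuous if the $F_i$ are.
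\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor.examples}]
Under the assumption of (2), every $F\in S^k$ with $k>\dim_H\X$ sends a set of full measure into an $\Leb^k$-null set. This proves (2). Open subsets of $\R^n$ have the Luzin--Lipschitz property, and the identity map multiplied by a smooth cutoff equal to $1$ on a ball is nonsingular. Thus (1) follows from Theorem \ref{Th.source} and \eqref{eq.Pi}.

For (3), let $c:C\to[0,1]$ be the Cantor function and put $F(t,z)=(t,P_k(c(z)))$. This map is continuous, and $G_F=1$ by Lemma \ref{Lm.product}. Hence $\nu_F$ is Lebesgue measure on $[0,1]^{k+1}$. Since $k$ is arbitrary, the preceding proof gives a continuous counterexample.
\end{proof}

\section{Almost extremal maps into a given target}

We now build a source out of curves in $\Y$.

\begin{Prop}\label{Prop.target}
Suppose that $\Y$ carries $k\ge1$ independent normal currents, and let $0<C<k^{1/\max\{p,2\}}$. Then there are a complete bounded source $\X$ of finite measure and a continuous, essentially bounded Sobolev map $u:\X\to\Y$ with $\En_p(u)>C\Lambda_p(u)$.
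\end{Prop}

\begin{proof}
\textit{Step 1.} Let $T_i$ and $h_j\in\LIP_1(\Y)$ satisfy \eqref{eq.indep}. Multiplying the currents by a Lipschitz cutoff and by a constant, we may assume that $\mu=\sum_i(\|T_i\|+|\partial T_i|)$ is a probability measure with bounded support.

Let $\{\zeta_n\}\subset\LIP_1(\Y)$ consist of $h_1,\dots,h_k$ and the distance functions to the points of a dense sequence $\{y_l\}$. The map $\zeta=(\zeta_n):\Y\to\R^{\mathbb N}$ is isometric for the supremum distance. For $a\in\R^k$ put $T_a=\sum_ia_iT_i$. There are Borel densities, linear in $a$, such that
$$
T_a[\zeta_n]=b_{a,n}\,\mu,\qquad\partial T_a=\theta_a\,\mu,\qquad|b_{a,n}|,\,|\theta_a|\le\|a\|_{\ell_1}.
$$
Write $b_a=(b_{a,n})_n$. By independence, $a\mapsto\|b_a(y)\|_{\ell_\infty}$ is a norm for all $y$ in a set of positive $\mu$-measure.

Fix $\varepsilon\in(0,1/2)$. The set of norms on $\R^k$ is separable. Hence there are a normed space $E=(\R^k,\|\cdot\|)$ and a Borel set $A$ with $\mu(A)>0$ such that
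\begin{equation}\label{eq.norms}
(1+\varepsilon)^{-1}\|a\|\le\|b_a(y)\|_{\ell_\infty}\le\|a\|,\qquad y\in A,\ a\in\R^k.
\end{equation}
By \eqref{eq.pi_bounds}, there are $v_1,\dots,v_J\in E$ with $\mathsf s\ge(1-\varepsilon)k^{1/\max\{p,2\}}\mathsf w>0$. After scaling, $\|v_j\|_{\ell_1}\le\varepsilon$ for all $j$.

\textit{Step 2.} For $t\in[0,1]$ put
$$
\mu^j_t:=(1+t\theta_{v_j})\mu,\qquad c_t^j:=\frac{b_{v_j}}{1+t\theta_{v_j}}.
$$
Since $T_{v_j}(1,1)=0$, the $\mu_t^j$ are probability measures. Also $\|c_t^j\|_{\ell_\infty}\le1$. For $\psi$ as in Proposition \ref{Prop.AT}, formula \eqref{eq.chainT} gives
$$
\frac d{dt}\int\psi(\zeta)\,d\mu_t^j=T_{v_j}(1,\psi\circ\zeta)=\int\nabla\psi(\zeta)\cdot c_t^j\,d\mu^j_t.
$$
Apply that proposition to $\zeta_\#\mu_t^j$ and the field $c_t^j\circ\zeta^{-1}$, extended by zero outside the Borel set $\zeta(\Y)$. Almost all the resulting curves have $1$-Lipschitz coordinates and lie in $\zeta(\Y)$ at rational times in $(0,1)$. By completeness of $\Y$, they have the form $\zeta\circ\gamma$ with $\gamma$ a $1$-Lipschitz curve in $\Y$.

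Let $\Gamma$ be the complete separable space of $1$-Lipschitz curves $[0,1]\to\Y$ with the uniform metric. We have obtained probability measures $\kappa_j$ on $\Gamma$ with time marginals $\mu_t^j$ such that, coordinatewise,
\begin{equation}\label{eq.ode}
(\zeta\circ\gamma)'(t)=c_t^j(\gamma(t))\quad\text{for $\Leb^1\otimes\kappa_j$-a.e.\ }(t,\gamma).
\end{equation}

\textit{Step 3.} Let $\Z=\Gamma\times\{1,\dots,J\}$, with the square root of a product metric truncated at $1$. This space has no nonconstant rectifiable curves. Let $\kappa$ equal $\kappa_j/J$ on $\Gamma\times\{j\}$. For $\delta>0$ put
$$
\X:=[0,1]\times\Z,\qquad u(t,\gamma,j):=\gamma(t),\qquad\m:=(\delta+\chi_A\circ u)\,\Leb^1\otimes\kappa.
$$
The map $u$ is continuous and essentially bounded. By Lemma \ref{Lm.product}, $|D(h\circ u)|=|(h\circ\gamma)'(t)|\le1$ for $h\in\LIP_1(\Y)$, so $u$ is Sobolev. Testing with the $\zeta_n$ and using \eqref{eq.norms} and \eqref{eq.ode}, we get
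$$
\En_p(u)^p\ge\frac1J\sum_j\int_0^1\!\!\int_A\|b_{v_j}\|_{\ell_\infty}^p(1+t\theta_{v_j})^{1-p}\,d\mu\,dt\ge(1+\varepsilon)^{1-2p}\mu(A)\,\mathsf s^p.
$$

Next let $h=\psi\circ\zeta$, where $\psi$ is a $C^1$ function of finitely many coordinates with $\|\nabla\psi\|_{\ell_1}\le1$. For $y\in A$, the functional $a\mapsto\nabla\psi(\zeta(y))\cdot b_a(y)$ has norm at most $1$ on $E$. Therefore
$$
\bigl\||D(h\circ u)|\bigr\|_p^p\le\delta+\frac{(1-\varepsilon)^{1-p}}J\sum_j\int_A|\nabla\psi(\zeta)\cdot b_{v_j}|^p\,d\mu\le\delta+(1-\varepsilon)^{1-p}\mu(A)\,\mathsf w^p.
$$
Every $h\in\LIP_1(\Y)$ is a pointwise limit of functions of this kind: take $\min_{l\le N}(h(y_l)+\dd(\cdot,y_l))$ and mollify the minimum. By Lemma \ref{Lm.lsc}, the same bound holds for $\Lambda_p(u)^p$. It remains to choose $\varepsilon$ and then $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th.target}]
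For $k<\infty$, combine Theorem \ref{Th.estimate}(iii) with Proposition \ref{Prop.target}. For $k=\infty$, the proposition gives maps $u_i:\X_i\to\Y$ with $\En_p(u_i)>4^i\Lambda_p(u_i)$. In particular, $\Lambda_p(u_i)>0$.

Multiplying the measure of $\X_i$ by $c$ and its metric by $r$ multiplies both quantities by $c^{1/p}/r$. Fix this ratio so that $\Lambda_p(u_i)=2^{-i}$. Fix also $y_0\in\Y$. Taking $c$ and $r$ small, we can make the diameter of $\X_i$, its measure and $\|\dd(u_i,y_0)\|_p$ all at most $2^{-i}$. Let $\X$ be the disjoint union of the $\X_i$, with distance $1$ between points of different pieces, and let $u=u_i$ on $\X_i$. Then $u\in L_p(\X,\Y)$ is weakly Sobolev, while $\En_p(u)\ge2^i$ for every $i$.
\end{proof}

\begin{Remark}\label{Rem.cd}
Comparing Theorem \ref{Th.estimate}(ii) with Proposition \ref{Prop.target} for $p=2$ gives $\cd\Y\le\dim_H\Y$. The gap can be infinite. Let $\Y=\R\times\Z$, where $\Z$ is $\ell_2$ with the metric $\|z-z'\|^{1/2}$. Every normal current is an integral of currents of Lipschitz curves, with finite total length \cite{PS}. These curves lie in lines $\R\times\{z\}$. Hence $T[h]=\partial_th\cdot T[t]$, where $t$ is the first coordinate and $\partial_th$ is set to $0$ where it does not exist. Thus $\cd\Y=1$, and $\En_p(u)=\Lambda_p(u)$ for all weakly Sobolev maps into $\Y$, although $\dim_H\Y=\infty$.
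\end{Remark}

\section{Tracking BV-regularity via Lipschitz post-compositions}\label{s.BV}

Recall that $Q=[0,1]^n$. We start with the positive result.

\begin{Prop}\label{Prop.BVpos}
If $u:Q\to\Y$ is continuous and weakly BV, and $\mathcal H^{k+1}(u(Q))=0$ for some $k\in\mathbb N$, then $u$ is BV. Moreover,
$$
\Bigl(\bigvee_{h\in\LIP_1(\Y)}\|D(h\circ u)\|\Bigr)(Q)\le k\sup_{h\in\LIP_1(\Y)}\|D(h\circ u)\|(Q)<\infty.
$$
\end{Prop}

\begin{proof}
The supremum is finite by Zabreiko's lemma and the lower semicontinuity of variation. Fix $H\in\LIP_1(\Y)^N$. Put $F=H\circ u$ and $\m=\Leb^n+\sum_i\|Df_i\|$ on $Q$. Let $S$ be the class of $f\in C(Q)\cap BV(Q)$ with $\|Df\|\ll\m$, and let $|Df|$ be the corresponding density.

We check (S1)--(S4) for this class with $p=1$. Property (S1) is clear, and (S2) follows by mollifying the inner map. Property (S3) follows from the coarea formula \cite[Theorem 3.40]{AFP}, since for continuous $f$ the perimeter measure of $\{f>t\}$ is carried by $\{f=t\}$. In (S4), truncating the $f_j$ at the levels $\pm\max|f|$ gives convergence in $L_1(Q)$. Lower semicontinuity on open sets then gives $\|Df\|\le g\m$.

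So Theorem \ref{Th.estimate}(ii) applies to $F:Q\to\ell_\infty^N$ and yields $(\bigvee_i\|Df_i\|)(Q)\le k\Lambda_1(F)$. Since $H:\Y\to\ell_\infty^N$ is $1$-Lipschitz, $\Lambda_1(F)$ does not exceed the supremum in the statement. It remains to take the supremum over $N$ and $H$.
\end{proof}

The counterexample uses the Cantor part of the derivative to imitate the source from Corollary \ref{Cor.examples}(3).

\begin{Lm}\label{Lm.BVblock}
Let $n,k\ge2$, and let $I\subset(0,1)$ be an open interval. There is $\alpha>0$ such that, for each $\varepsilon>0$, some map $w:Q\to\ell_2^k$ with BV components vanishes for $x_1\notin I$ and satisfies:

{\rm(1)} $|w(x)-w(x')|\le\varepsilon|x-x'|^\alpha$ for all $x,x'\in Q$;

{\rm(2)} $\|D(h\circ w)\|(Q)\le2k^{-1/2}$ for all $h\in\LIP_1(\ell_2^k)$;

{\rm(3)} $(\bigvee_j\|Dw_j\|)(Q)\ge1$.
\end{Lm}

\begin{proof}
Constants $C$ below may depend on $n$, $k$ and $I$, but not on the parameter $\delta\in(0,1)$.

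\textit{Step 1.} Take disjoint self-similar Cantor sets $K_1,\dots,K_k\subset I$, each generated by two similarities of ratio $4^{-k}$. Let $\kappa_j$ be their natural probability measures. The functions $c_j(t)=\kappa_j([0,t])$ are H\"older continuous. Put $K=\bigcup_jK_j$ and $\rho=\dist(\cdot,K)$. Summing over the gaps, we get
$$
\int_0^1\rho^{1/k-1}\,dt\le C\sum_{l\ge0}2^l4^{-l}<\infty.
$$
Extend $P_k$ continuously by a constant to the right of $1$, and define
$$
R(x):=\int_0^1P_k\bigl(x_2+s\rho(x_1)\bigr)\,ds.
$$
This map is $1/k$-H\"older and equals $P_k(x_2)$ when $x_1\in K$. Both partial derivatives of $(r,t)\mapsto r^{-1}\int_t^{t+r}P_k$ are bounded by $Cr^{1/k-1}$. Hence replacing $\rho$ by $\max\{\rho,1/l\}$ gives Lipschitz maps that converge uniformly to $R$ as $l\to\infty$, with gradients bounded by $C\rho(x_1)^{1/k-1}$. Thus the components of $R$ belong to $W^1_1(Q)$.

\textit{Step 2.} Put $\sigma_j=\kappa_j\otimes\Leb^{n-1}$ on $Q$, and
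$$
U(x):=\delta R(x)+\frac1k\bigl(c_1(x_1),\dots,c_k(x_1)\bigr).
$$
Then $DU_j=\delta\nabla R_j\,\Leb^n+k^{-1}e_1\sigma_j$. For each $x_1\in K$, as $x_2$ ranges over $[0,1]$, the point $U(x)$ is uniformly distributed on a translate of $[0,\delta]^k$.

Let $h\in\LIP_1(\ell_2^k)$ be smooth and $\delta\mathbb Z^k$-periodic. Since $U$ is continuous, the chain rule \cite[Theorem 3.96]{AFP} reads $D(h\circ U)=\sum_j\partial_jh(U)\,DU_j$. Therefore
\begin{equation}\label{eq.BVper}
\|D(h\circ U)\|(Q)\le C\delta+\frac1{k\delta^k}\int_{[0,\delta]^k}\sum_j|\partial_jh(z)|\,dz\le C\delta+k^{-1/2}.
\end{equation}
By mollification and lower semicontinuity, the final bound also holds without smoothness.

\textit{Step 3.} Fix a Lipschitz function $\chi:\R\to[0,1]$ supported in $I$ and equal to $1$ near $K$. Put $w(x):=\chi(x_1)\Theta_\delta(U(x))$. Near the set $\{x_1\in K\}$ we have $w=\Theta_\delta\circ U$. Off this set the $c_j$ are locally constant. Since $|\Theta_\delta|\le\delta\sqrt k$, the variation of $w$ off this set is at most $C\delta$. Applying \eqref{eq.BVper} to $h\circ\Theta_\delta$ now gives (2) for small $\delta$.

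By locality for continuous BV functions, $\|Dw_j\|=\|DU_j\|=\sigma_j/k$ on $\{x_1\in K\}$. The $\sigma_j$ are mutually singular probability measures, so (3) follows. Finally, for some $\alpha>0$ independent of $\delta$,
$$
|w(x)-w(x')|\le C\min\{\delta,|x-x'|^{2\alpha}\}\le C\delta^{1/2}|x-x'|^\alpha.
$$
This gives (1) for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th.BV}]
Assume (2). For $t<1$, the cube $Q$ is covered by $O(t^{-n})$ sets of diameter at most $t$, and their images have diameter at most $\omega(t)$. Along a sequence $t\to0$ we have $\omega(t)=o(t^\alpha)$. Hence $\mathcal H^{n/\alpha}(u(Q))=0$, and Proposition \ref{Prop.BVpos} gives (1).

Now assume that (2) fails. Then for every $\alpha>0$ there is $c_\alpha>0$ with $\omega(t)\ge c_\alpha t^\alpha$ on $(0,\sqrt n]$. Choose disjoint open intervals $I_i\subset(0,1)$ and put $k_i=16^i$, $i\ge1$. Lemma \ref{Lm.BVblock}, with $\varepsilon$ small enough, gives corresponding maps $w^i$ such that
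$$
|w^i(x)-w^i(x')|\le4^{-i}\omega(|x-x'|).
$$
Regard all $\ell_2^{k_i}$ as subspaces of $\ell_2$, and put $u=\sum_i2^iw^i$. Since $w^i(0)=0$, the series converges uniformly, and $u$ has modulus of continuity $\omega$.

If $h\in\LIP_1(\ell_2)$ and $h(0)=0$, then $h\circ u=\sum_ih(2^iw^i)$. By part (2) of the lemma,
$$
\|D(h\circ u)\|(Q)\le\sum_{i\ge1}2^i\cdot2\cdot4^{-i}=2.
$$
So $u$ is weakly BV. By part (3) of the lemma and locality, any common majorant of the measures $\|D(h\circ u)\|$ has mass at least $2^i$ on $\{x_1\in I_i\}$, for every $i$. Hence $u$ is not BV.
\end{proof}

\end{document}
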